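\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{outline}{Outline and conventions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Conj}[1]{[\![#1]\!]}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\Mul}[2]{\mathrm{M}_{#1,#2}}
\newcommand{\Con}[2]{\mathrm{C}_{#1,#2}}

\title{Folds, the complex of partial bases for $F_n$,\\
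and generators for the Torelli subgroup of $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day and Putman proved that the complex of partial bases of a free group of
rank at least three is simply connected. We give a short proof from first
principles, based on the fact that two Stallings folds commute. We also give
short proofs that the quotient of this complex by the Torelli subgroup of
$\Aut(F_n)$ is highly connected and that Magnus's automorphisms generate the
Torelli subgroup. No group presentation is used, nor any result about Outer
space.
\end{abstract}

\section{Introduction}

Much of what is known about the mapping class group of a surface comes from the
connectivity of complexes of curves, such as Harer's complex of nonseparating
curve systems \cite{Harer}. Day--Putman \cite{DayPutman} studied the following
counterpart of Harer's complex for the free group $F_n$.

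\begin{definition}
Write $\Conj{g}$ for the conjugacy class of $g\in F_n$. The \emph{complex of
partial bases} $\B_n$ has a simplex $\{\Conj{x_1},\ldots,\Conj{x_k}\}$ for each
nonempty subset $\{x_1,\ldots,x_k\}$ of a free basis of $F_n$.
\end{definition}

The group $\Aut(F_n)$ acts on $\B_n$, and hence so does the \emph{Torelli
subgroup} $\IA_n=\ker(\Aut(F_n)\to\GL_n(\Z))$. The main results of
\cite{DayPutman} are these.

\begin{maintheorem}[Day--Putman]\label{thm:A}
If $n\geq2$, then $\B_n$ is connected. If $n\geq3$, then it is also simply
connected.
\end{maintheorem}

\begin{maintheorem}[Day--Putman]\label{thm:B}
For every $n\geq 1$, the quotient $\B_n/\IA_n$ is $(n-2)$-connected.
\end{maintheorem}

Our principal aim is an elementary proof of Theorem~\ref{thm:A}. The idea is as
follows. In a graph with fundamental group $F_n$, the loops that repeat no edge
are the vertices of a finite subcomplex of $\B_n$, which is easily seen to be
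simply connected when $n\geq3$. We lift these subcomplexes to the universal
cover of $\B_n$, carrying the choice of lift from graph to graph along folds.
The result does not depend on the order of folding, because \emph{two folds
commute, and in rank at least three some loop survives both}. The lifts then fit
together to give a section of the universal cover.

\begin{remark}
The proof of Theorem~\ref{thm:A} in \cite{DayPutman} takes as input Gersten's
presentation of the special automorphism group \cite{Gersten} and Jensen--Wahl's
generators for a vertex stabilizer \cite{JensenWahl}. Both rest on McCool's work
on peak reduction. Sadofschi Costa \cite{SadofschiCosta} used the same method,
with further presentations, for the complex whose vertices are elements rather
than conjugacy classes. Br\"uck--Piterman \cite{BruckPiterman} proved
Day--Putman's conjecture that $\B_n$ is $(n-2)$-connected, building on results
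about the boundary of Outer space. We do not reprove that stronger statement.
\end{remark}

\begin{remark}
Folds are due to Stallings \cite{Stallings}. They are a standard way to prove
connectedness (see \cite[\S4]{Vogtmann}), and following simple loops along a
folding path is familiar from work of Bestvina--Feighn \cite{BestvinaFeighn}.
Wade \cite{Wade} obtained generators for the stabilizers above by folding, and he
reports that Carette's thesis uses folds to find presentations of automorphism
groups of free products. The point here is that Theorem~\ref{thm:A} requires
neither generators nor relations.
\end{remark}

Day--Putman applied their results to reprove two theorems of Magnus. To state
them we need some notation.

\begin{definition}
Let $x$ be a basis of $F_n$, let $a\in x$, and let $w\in\Span{x\setminus\{a\}}$.
The automorphisms $\Mul{a}{w}$ and $\Con{a}{w}$ fix each element of
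$x\setminus\{a\}$ and send $a$ to $wa$ and to $waw^{-1}$, respectively.
\end{definition}

\noindent
Throughout, $v=\{v_1,\ldots,v_n\}$ is a fixed basis of $F_n$.

\begin{maintheorem}[Magnus, \cite{Magnus}]\label{thm:C}
The automorphisms $\Con{v_i}{v_j}$ with $i\neq j$ and $\Mul{v_i}{[v_j,v_k]}$
with $i,j,k$ distinct together generate $\IA_n$.
\end{maintheorem}

\begin{maintheorem}[Magnus, \cite{Magnus}]\label{thm:D}
For $n\geq2$, the normal closure of $\Con{v_1}{v_2}$ in $\Aut(F_n)$ is $\IA_n$.
\end{maintheorem}

\noindent
We deduce both directly from Nielsen's generators for $\Aut(F_n)$ and the
Euclidean algorithm.

\begin{remark}
Magnus's proof starts from a presentation of $\GL_n(\Z)$; see \cite{Wade} for a
modern account. Bestvina--Bux--Margalit \cite{BBM} use the contractibility of
Outer space and a Morse function on matrices. Day--Putman use
Theorems~\ref{thm:A} and~\ref{thm:B}, a Birman exact sequence, a theorem of
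Armstrong, and Nielsen's computation of $\IA_2$. We keep Magnus's idea of showing
that his generators span a normal subgroup, but a single identity replaces the
table of conjugates in \cite{DayPutman}. We also borrow the device of lowering
the $\ell^1$-norm of an integer vector along a path. It underlies the classical
presentation of $\GL_n(\Z)$ (see \cite[\S10]{Milnor}), and Ershov \cite{Ershov}
has recently applied a related reduction to subgroups containing $\IA_n$.
\end{remark}

\begin{outline}
We collect three lemmas about graphs in \S\ref{sec:graphs} and use them to prove
Theorem~\ref{thm:A} in \S\ref{sec:A}. Theorem~\ref{thm:B} is proved in
\S\ref{sec:B}; that section only shortens known arguments.
Theorems~\ref{thm:C} and~\ref{thm:D} are proved in \S\ref{sec:magnus}. None of
\S\S\ref{sec:A}--\ref{sec:magnus} depends on another. We compose automorphisms
as functions and write $[g,h]=ghg^{-1}h^{-1}$. A space is $(-1)$-connected if it
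is nonempty.
\end{outline}

\section{Trails and folds}\label{sec:graphs}

In this section and the next, graphs are finite and may have loops and multiple
edges. Maps of graphs send vertices to vertices and edges to edges. We write
$H-e$ for the graph $H$ with the interior of the edge $e$ removed. First Betti
numbers satisfy $b_1(H-e)\geq b_1(H)-1$.

Let $R$ be the graph with one vertex and $n$ oriented edges labeled
$v_1,\ldots,v_n$, so that $\pi_1(R)=F_n$. A \emph{marked graph} is a connected
graph $G$ with a map $G\to R$ that is an isomorphism on $\pi_1$. This map labels
each oriented edge of $G$ by some $v_i^{\pm1}$. A \emph{morphism} of marked
graphs is a map that preserves labels. We identify isomorphic marked graphs.

\begin{definition}
A \emph{trail} is a nonconstant closed edge path, oriented but with no preferred
starting point, that crosses each unoriented edge at most once. For a graph $H$,
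let $\T(H)$ be the simplicial complex whose simplices are the sets of trails that
can be listed as $c_1,\ldots,c_k$ in such a way that each $c_i$ crosses an edge
avoided by $c_1,\ldots,c_{i-1}$.
\end{definition}

Trails are cyclically reduced, so distinct trails in a marked graph represent
distinct conjugacy classes in $F_n$. We identify each trail with its class.

\begin{lemma}\label{lem:subcomplex}
If $G$ is a marked graph, then $\T(G)$ is a subcomplex of $\B_n$.
\end{lemma}

\begin{proof}
Take $c_1,\ldots,c_k$ as in the definition, and let $e_i$ be an edge of $c_i$
avoided by the earlier trails. Put $G_k=G$ and $G_{i-1}=G_i-e_i$. The trail $c_i$
lies in $G_i$ and crosses $e_i$ exactly once. By descending induction, $G_{i-1}$
is therefore connected, and $\pi_1(G_i)=\pi_1(G_{i-1})*\Span{x_i}$ for some $x_i$
in the class $c_i$. Thus a basis of $\pi_1(G_0)$ completes $x_1,\ldots,x_k$ to a
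basis of $F_n$.
\end{proof}

\begin{lemma}\label{lem:trails}
For any graph $H$, the complex $\T(H)$ is nonempty if $b_1(H)\geq1$, connected if
$b_1(H)\geq2$, and simply connected if $b_1(H)\geq3$.
\end{lemma}

\begin{proof}
The first assertion is clear. Suppose that $b_1(H)\geq2$. Choose an edge $e$ on
some trail, and let $E$ be the discrete set of trails that cross $e$. The join
$J=\T(H-e)*E$ is a subcomplex of $\T(H)$ containing every vertex. Both factors
are nonempty, so $J$ and $\T(H)$ are connected.

If $b_1(H)\geq3$, then $\T(H-e)$ is connected, so $J$ is simply connected. It
remains to homotope each edge $\{c,c'\}$ of $\T(H)$ outside $J$ into $J$, fixing
its endpoints. Both $c$ and $c'$ cross $e$, and one of them, say $c'$, crosses an
edge $e'$ that the other avoids. Choose a trail $d$ in $H-e-e'$. The list
$d,c,c'$ gives a triangle of $\T(H)$ whose other two sides lie in $J$.
\end{proof}

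\begin{definition}
Suppose that distinct edges $e,e'$ of a marked graph $G$ can be oriented to have
the same initial vertex and the same label. The quotient map $G\to G'$ that
identifies them is the \emph{fold} of $\{e,e'\}$.
\end{definition}

A fold is surjective on $\pi_1$. It is also injective on $\pi_1$, since $G\to R$
factors through it. So $G'$ is a marked graph, with one edge fewer than $G$.

\begin{lemma}[Stallings, \cite{Stallings}]\label{lem:stallings}
Every morphism of marked graphs is a sequence of folds followed by an injection.
In particular, every marked graph can be folded to $R$.
\end{lemma}

\begin{proof}
As long as two oriented edges have the same initial vertex and the same image,
fold them. The map that remains is locally injective, so its lift to the
universal covering trees is injective. As the map is an isomorphism on $\pi_1$,
it is itself injective. Finally, no proper subgraph of $R$ is marked.
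\end{proof}

Say that a trail \emph{survives} a morphism if its image is a trail. The trail
and its image are then the same vertex of $\B_n$. A trail that survives a
composition of morphisms survives each of them in turn. If $G\to G'$ is the fold
of $\{e,e'\}$, then it is injective on the edges of $G-e$ and on those of $G-e'$,
so
\begin{equation}\label{eq:common}
\T(G-e)\cup\T(G-e')\ \subset\ \T(G)\cap\T(G').
\end{equation}
The vertices of the left side are exactly the trails that survive the fold.

\section{The connectivity of $\B_n$}\label{sec:A}

For a basis $x$ of $F_n$, let $\sigma(x)$ be the corresponding simplex of $\B_n$.
A \emph{spelling} of $x$ is a list $w=(w_1,\ldots,w_n)$ of words in the
$v_i^{\pm1}$, not necessarily reduced, that represent the elements of $x$. Let
$R_w$ be the wedge of $n$ subdivided circles that read these words. It is a
marked graph, and its circles span the simplex $\sigma(x)\subset\T(R_w)$.

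\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $n\geq2$. The complexes $\T(G)$ of marked graphs cover $\B_n$, and each is
connected by Lemma~\ref{lem:trails}. If $G\to G'$ is a fold, then $\T(G)$ meets
$\T(G')$ by \eqref{eq:common}. Since every $G$ folds to $R$, the complex $\B_n$
is connected.

Now let $n\geq3$. It suffices to construct a section of the universal covering
map of $\B_n$. Recall that over a simply connected subcomplex there is a section
taking any prescribed value at one point, and that two sections over a connected
subcomplex are equal if they agree at one point.

\begin{claim}\label{claim:folds}
There are sections $s_G$ over $\T(G)$, one for each marked graph $G$, such that
$s_G(c)=s_{G'}(c)$ whenever a trail $c$ survives a fold $G\to G'$.
\end{claim}

Each $\T(G)$ is simply connected by Lemma~\ref{lem:trails}. Choose $s_R$
arbitrarily, and proceed by induction on the number of edges. A marked graph
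$G\neq R$ has a fold $G\to G'$, say of $\{e,e'\}$. By Lemma~\ref{lem:trails}, the
complexes $\T(G-e)$ and $\T(G-e')$ are connected and both contain the nonempty
complex $\T(G-e-e')$. The left side of \eqref{eq:common} is thus connected. Hence
there is a unique section $s'$ over $\T(G)$ that agrees with $s_{G'}$ on all
surviving trails.

We must check that a different fold $G\to G''$, say of $\{f,f'\}$, gives a
section $s''$ equal to $s'$. Name the edges so that $e\notin\{f,f'\}$ and
$f\notin\{e,e'\}$. Making both identifications gives a marked graph $G'''$ and
folds $G'\to G'''$ and $G''\to G'''$. Since $n\geq3$, there is a trail $c$ in
$G-e-f$. No two edges of $G-e-f$ are identified in $G'''$, so $c$ survives all
four folds. By induction,
\[
s'(c)=s_{G'}(c)=s_{G'''}(c)=s_{G''}(c)=s''(c).
\]
Thus $s'=s''$, and we take this section for $s_G$.

\begin{claim}\label{claim:morphisms}
If a trail $c$ survives any morphism $G\to G'$, then $s_G(c)=s_{G'}(c)$.
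\end{claim}

By Lemma~\ref{lem:stallings} and Claim~\ref{claim:folds}, we may assume that
$G\subset G'$. Since $\T(G)$ is a connected subcomplex of $\T(G')$, it is enough
to find one trail of $G$ at which the sections agree. We use induction on the
number of edges of $G$. If $G=R$, take a one-edge loop of $G$; it survives the
sequence of folds $G'\to R$. Otherwise choose a fold $G\to G_1$ and a trail $c$
that survives it. Folding the same two edges in $G'$ gives a marked graph
$G_1'\supset G_1$, and $s_G(c)=s_{G_1}(c)=s_{G_1'}(c)=s_{G'}(c)$.

\begin{claim}\label{claim:spelling}
The restriction $s_x$ of $s_{R_w}$ to $\sigma(x)$ is the same for all spellings
$w$ of a basis $x$.
\end{claim}

It suffices to compare $w$ with the spelling $w'$ obtained by cancelling two
adjacent inverse letters in one word. Folding the two corresponding edges of
$R_w$ yields $R_{w'}$ with one extra edge attached. The circles reading the other
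words survive this fold, so by Claim~\ref{claim:morphisms} the sections $s_{R_w}$
and $s_{R_{w'}}$ agree at a vertex of $\sigma(x)$. They therefore agree on
$\sigma(x)$.

\begin{claim}\label{claim:glue}
For any two bases $x$ and $y$, the sections $s_x$ and $s_y$ agree on
$\sigma(x)\cap\sigma(y)$.
\end{claim}

The intersection is empty or a simplex, so agreement at one vertex is enough.
Suppose first that the bases share an element $x_1=y_1$. Fix a spelling $w$ of
$x$. Write each element of $y$ as a reduced word in $x$, and substitute the words
of $w$ without cancelling. This gives a spelling $w'$ of $y$ and a morphism
$R_{w'}\to R_w$ that maps the first circle isomorphically onto the first circle.
By Claim~\ref{claim:morphisms}, the sections agree at $\Conj{x_1}$.

Next, for $g\in F_n$ and $a\in y^{\pm1}$, the bases $gyg^{-1}$ and
$(ga)y(ga)^{-1}$ share an element, so they give the same section over
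$\sigma(y)$. By induction on the length of $g$ as a word in $y$, we get
$s_{gyg^{-1}}=s_y$ for all $g$. If $\sigma(x)$ meets $\sigma(y)$, then some
$gyg^{-1}$ shares an element with $x$, and the claim follows.

\medskip
By Claim~\ref{claim:glue}, the $s_x$ glue to a section over all of $\B_n$. Hence
$\B_n$ is simply connected.
\end{proof}

\section{The connectivity of $\B_n/\IA_n$}\label{sec:B}

Let $\B_n(\Z)$ be the complex whose simplices are the nonempty subsets of bases
of $\Z^n$. As in \cite{DayPutman}, we identify $\B_n/\IA_n$ with $\B_n(\Z)$. The
connectivity of $\B_n(\Z)$ is a theorem of Maazen \cite{Maazen}, and retracting
links by division with remainder is the standard way to prove it (see
\cite[\S6]{vdKL} and \cite[\S4.1]{ChurchPutman}). We add vertices one at a time,
which removes the need for the combinatorial manifolds used in \cite{DayPutman}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
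Write $\bar g\in\Z^n$ for the image of $g\in F_n$ under abelianization.

\begin{step}
Abelianization induces an isomorphism $\B_n/\IA_n\cong\B_n(\Z)$.
\end{step}

Let $x$ and $z$ be ordered bases of $F_n$ and $\Z^n$ with $\bar x_i=z_i$ for
$i\leq k$. We can convert $\bar x$ into $z$ by repeatedly negating an entry of
index greater than $k$, or adding another entry or its negative to it. Indeed,
the Euclidean algorithm does this modulo $\Span{z_1,\ldots,z_k}$, and we finish
by adding multiples of $z_1,\ldots,z_k$. Each operation lifts to $F_n$. We obtain
a basis $x'$ of $F_n$ with $\bar x'=z$ and $x_i'=x_i$ for $i\leq k$.

The map $\B_n\to\B_n(\Z)$ is $\IA_n$-invariant and injective on each simplex. By
the case $k=0$, it is onto. Suppose that $x$ and $y$ are bases with
$\bar x_i=\bar y_i$ for $i\leq k$, and take $z=\bar y$ above. The automorphism
sending $x'$ to $y$ lies in $\IA_n$ and sends $x_i$ to $y_i$ for $i\leq k$. So
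simplices with the same image lie in the same orbit, as required.

\begin{step}
Let $\sigma$ be a possibly empty subset of a basis of $\Z^n$, with
$m=n-|\sigma|\geq1$. Then the link $L(\sigma)$ of $\sigma$ in $\B_n(\Z)$ is
$(m-2)$-connected. In particular, $L(\emptyset)=\B_n(\Z)$ is $(n-2)$-connected.
\end{step}

We use induction on $m$, the case $m=1$ being clear. Extend $\sigma$ to a basis,
let $e$ be one of the new vectors, and let $\lambda\colon\Z^n\to\Z$ be its
coordinate function. Well-order the vertices of $L(\sigma)$ so that $e$ comes
first and $|\lambda|$ is nondecreasing on the rest. Let $L_{<w}$ and $L_{\leq w}$
be the full subcomplexes on the indicated vertices. Increasing unions preserve
$(m-2)$-connectedness, so it suffices to show by transfinite induction that each
$L_{\leq w}$ is $(m-2)$-connected.

If $w=e$ or $\lambda(w)=0$, then $L_{\leq w}$ is a cone with apex $e$, because
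$\Z^n=\ker\lambda\oplus\Z e$. Otherwise, $L_{\leq w}$ is obtained from the
$(m-2)$-connected complex $L_{<w}$ by attaching a cone on
$D=L(\sigma\cup\{w\})\cap L_{<w}$. Fix the vertices of $D$, and send each other
vertex $u$ of $L(\sigma\cup\{w\})$ to a vector $u-qw$ with $q\in\Z$ and
$|\lambda(u-qw)|<|\lambda(w)|$. A basis containing $w$ remains a basis when
multiples of $w$ are added to its other elements, so this defines a simplicial
retraction $L(\sigma\cup\{w\})\to D$. By the induction on $m$, the complex $D$ is
$(m-3)$-connected. Hence $L_{\leq w}$ is $(m-2)$-connected.
\end{proof}

\section{Generators for $\IA_n$}\label{sec:magnus}

In this section bases are unordered. We quote only the following classical fact.

\begin{theorem}[Nielsen, \cite{Nielsen}]\label{thm:nielsen}
Any basis of $F_n$ can be turned into any other by finitely many moves, each of
which replaces one element $a$ either by $a^{-1}$ or by $ba$, where $b$ is
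another element of the current basis.
\end{theorem}

\subsection{A normal subgroup}

\begin{definition}
For a basis $x$ and $a\in x$, let $\Gamma(x,a)<\IA_n$ be the group of
automorphisms that fix $x\setminus\{a\}$ pointwise and send $a$ to $uau'$, where
$u,u'\in\Span{x\setminus\{a\}}$ and $uu'\in[F_n,F_n]$. Let $\Gamma(x)$ be the
group generated by the $\Gamma(x,a)$ for $a\in x$.
\end{definition}

\begin{lemma}\label{lem:generators}
The group $\Gamma(x,a)$ is generated by the $\Con{a}{b}$ and the
$\Mul{a}{[b,c]}$ with $b,c\in x\setminus\{a\}$.
\end{lemma}

\begin{proof}
Put $A=\Span{x\setminus\{a\}}$. The maps $w\mapsto\Con{a}{w}$ and
$w\mapsto\Mul{a}{w}$ are antihomomorphisms on $A$, and
\begin{equation}\label{eq:conj}
\Con{a}{u}^{-1}\,\Mul{a}{w}\,\Con{a}{u}=\Mul{a}{uwu^{-1}}.
\end{equation}
The $[b,c]$ normally generate $[A,A]=A\cap[F_n,F_n]$ in $A$. So the group
generated by the listed elements contains $\Con{a}{u}$ for all $u\in A$ and
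$\Mul{a}{w}$ for all $w\in[A,A]$. Finally, the automorphism $a\mapsto uau'$ is
$\Con{a}{u'}^{-1}\Mul{a}{uu'}$.
\end{proof}

\begin{lemma}\label{lem:normal}
The group $\Gamma=\Gamma(x)$ does not depend on $x$. In particular, it is normal
in $\Aut(F_n)$.
\end{lemma}

\begin{proof}
Inverting an element of $x$ does not change $\Gamma(x)$. By
Theorem~\ref{thm:nielsen}, it suffices to prove that $\Gamma(y)\subset\Gamma(x)$
when $x=\{a,b\}\sqcup z$ and $y=\{p,b\}\sqcup z$ with $p=ba$. The definition
gives $\Gamma(y,p)=\Gamma(x,a)$ and $\Gamma(y,c)=\Gamma(x,c)$ for $c\in z$. Only
the generators of $\Gamma(y,b)$ remain. In what follows, $\mathrm{C}$ and
$\mathrm{M}$ refer to the basis $y$.

For $d\in y$, conjugation by $d$ is the product of the $\Con{c}{d}$ over
$c\in y\setminus\{d\}$. The same formula for the basis $x$ shows that $\Gamma(x)$
contains all inner automorphisms. The factors with $c\neq b$ are already known to
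lie in $\Gamma(x)$, so $\Con{b}{d}\in\Gamma(x)$ for all $d\in y\setminus\{b\}$.

Now take $u,u'\in\Span{z}$ with $uu'\in[F_n,F_n]$. Define $\alpha\in\Gamma(x,a)$
and $\beta\in\Gamma(x,b)$ by
\[
\alpha(a)=(b^{-1}ub)\,a\,u'\qquad\text{and}\qquad\beta(b)=u\,b\,(au'a^{-1}).
\]
Both fix $z$ pointwise and send $p$ to $upu'$. Hence $\beta\alpha^{-1}$ fixes $p$
and each element of $z$, and it sends $b$ to $upu'a^{-1}=upu'p^{-1}b$. That is,
\[
\Mul{b}{upu'p^{-1}}=\beta\alpha^{-1}\in\Gamma(x).
\]
For $c,d\in z$, the choices $(u,u')=([c,d],1)$ and $(u,u')=(c,c^{-1})$ give
$\Mul{b}{[c,d]}$ and $\Mul{b}{[c,p]}=\Mul{b}{[p,c]}^{-1}$. By
Lemma~\ref{lem:generators}, this completes the proof.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:C} and~\ref{thm:D}}

From now on we identify bases that differ only by inverting some elements.

\begin{definition}
An \emph{exchange} of an element $a$ of a basis $x$ replaces it by
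$ua^{\pm1}u'$, where $u,u'\in\Span{x\setminus\{a\}}$. Let $\X$ be the graph whose
vertices are the $\Gamma$-orbits of bases, with edges given by exchanges.
\end{definition}

Exchanges that keep the same $n-1$ elements are closed under composition and
inversion. Automorphisms carry exchanges to exchanges, so every neighbor of the
orbit of $x$ is represented by an exchange of $x$ itself. The graph $\X$ is
connected by Theorem~\ref{thm:nielsen}. Since $\Gamma$ contains every
$\Gamma(x,a)$,
\begin{equation}\label{eq:star}
\text{exchanging $a$ for an element with the same image in $\Z^n$ preserves the
$\Gamma$-orbit.}
\end{equation}

Let $\lambda\colon F_n\to\Z$ be the exponent sum of $v_n$. The \emph{weight} of a
basis $x$ is the positive integer $\sum_{a\in x}|\lambda(a)|$. It depends only on
the $\Gamma$-orbit of $x$.

\begin{lemma}\label{lem:euclid}
Any two vertices of $\X$ of weight $1$ are joined by a path whose vertices all
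have weight $1$.
\end{lemma}

\begin{proof}
Take any path between them. Suppose that its largest weight is $k\geq2$, attained
at a basis $x$. Invert elements of $x$ to make $\lambda$ nonnegative on $x$, and
choose $a\in x$ with $\lambda(a)$ maximal. Since $\lambda$ is onto and $k\geq2$,
some other $b\in x$ has $\lambda(b)>0$. Let $x^*$ be the result of exchanging $a$
for $t=a^{-1}b$. It has weight less than $k$.

Let $y$ be a basis of weight at most $k$ obtained from $x$ by exchanging some $c$
for $c'$. We will find a path from $y$ to $x^*$ on which every vertex after the
first has weight less than $k$. Doing this for both neighbors of $x$ on the given
path removes one occurrence of weight $k$, and repeating the process proves the
lemma. We display only the entries that change.

\smallskip
\emph{Case 1: $c=a$.} Then $y$ and $x^*$ differ by a single exchange.

\smallskip
\emph{Case 2: $c\neq a$, and $\lambda(d)>0$ for some $d\in x\setminus\{a,c\}$.}
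Put $a'=a^{-1}d$, so that $|\lambda(a')|<\lambda(a)$, and use the path
\[
\{a,c'\}\ -\ \{a',c'\}\ -\ \{a',c\}\ -\ \{t,c\}.
\]
The middle step is an exchange because replacing $a$ by $a'$ does not alter the
subgroup $\Span{x\setminus\{c\}}$.

\smallskip
\emph{Case 3: $c\neq a$, and $\lambda$ vanishes on $z=x\setminus\{a,c\}$.} Then
$c=b$. By \eqref{eq:star}, after inverting $c'$ if necessary, we may assume that
$c'=wa^mb=wa^{m+1}t$ with $w\in\Span{z}$ and $m\in\Z$. From
$|m\lambda(a)+\lambda(b)|\leq\lambda(b)\leq\lambda(a)$ we get
$m\in\{0,-1,-2\}$. If $m=-1$, then $c'=wt$ and $b=aw^{-1}c'$, and we use
\[
\{a,wt\}\ -\ \{b,wt\}\ -\ \{b,t\}.
\]
The middle vertex has the same weight as $x^*$. Otherwise $c'=wa^{\pm1}t$, and we
use
\[
\{a,c'\}\ -\ \{t,c'\}\ -\ \{t,b\}.
\]
The first step is an exchange since $t=a^{\mp1}w^{-1}c'$, and it lowers the
weight. The second is an exchange since $c'$ and $b=at$ both arise by exchanging
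$a$ in the basis $\{a,t\}\cup z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:generators}, the theorem says that $\IA_n=\Gamma$. We use
induction on $n$, starting from $\IA_1=1$. Put $A=\Span{v_1,\ldots,v_{n-1}}$.
Call a basis \emph{adapted} if it consists of a basis of $A$ and an element
$q\in Av_n^{\pm1}A$.

Suppose that an exchange turns an adapted basis into a basis $y$ of weight $1$.
We claim that the orbit of $y$ contains an adapted basis. If $q$ was exchanged,
then $y$ is adapted. Otherwise some $c\in A$ was exchanged for $uc^{\pm1}u'$. As
$y$ has weight $1$, the exponent sum of $q$ in $uu'$ is zero. By \eqref{eq:star},
deleting every $q^{\pm1}$ from the words $u$ and $u'$ preserves the orbit, and
the resulting basis is adapted.

Now let $\phi\in\IA_n$. The basis $v$ is adapted and $\phi(v)$ has weight $1$. By
Lemma~\ref{lem:euclid} and the previous paragraph, there is some
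$\gamma\in\Gamma$ such that $\psi=\gamma\phi$ takes $v$ to an adapted basis.
Since $\psi\in\IA_n$, it restricts to an element of $\IA_{n-1}$ on $A$, and
$\psi(v_n)\in Av_nA$. By induction, some $\gamma'\in\Gamma$ agrees with $\psi$ on
$A$ and fixes $v_n$. Then $(\gamma')^{-1}\psi\in\Gamma(v,v_n)$, so
$\phi\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The normal closure of $\Con{v_1}{v_2}$ lies in $\IA_n$. It contains every
$\Con{v_i}{v_j}$, as one sees by permuting the basis. By \eqref{eq:conj}, it also
contains
\[
\Mul{v_i}{[v_j,v_k]}
=\bigl(\Mul{v_i}{v_k}^{-1}\,\Con{v_i}{v_j}^{-1}\,\Mul{v_i}{v_k}\bigr)\,
\Con{v_i}{v_j}.
\]
It therefore equals $\IA_n$ by Theorem~\ref{thm:C}.
\end{proof}

\end{document}
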